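\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
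\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sto}{\rightsquigarrow}
\newcommand{\dv}{\mathrm{div}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Protoadditive functors, underlying spaces and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the protoadditive functors from a locally algebraically cartesian closed semi-abelian category to any category of internal groups. The kernel of the codiagonal is shown to be a comonad, and the protoadditive functors are exactly the finite-product-preserving functors on its Kleisli category. For internal groups in a cartesian closed category, this says that a functor preserving split short exact sequences is automatically functorial in all pointed maps of the underlying spaces. Non-abelian Eilenberg--Watts theorems follow. The finitary protoadditive functors from groups to groups are the Boolean powers; those from Lie algebras in characteristic zero to Lie rings are tensor products with commutative algebras; and those from simplicial groups to rational vector spaces are sums of rational homotopy groups. We also determine the universal protoadditive functor to an additive category, and prove an exactness theorem valid in all semi-abelian categories.
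\end{abstract}

\maketitle

\section*{Introduction}

Semi-abelian categories \cite{JMT} carry much of homological algebra over to groups, Lie algebras, crossed modules and similar structures. To take the place of additive functors in this setting, T.~Everaert and M.~Gran \cite{EG1,EG} proposed the \emph{protoadditive} functors, which are those preserving split short exact sequences. They showed that protoadditive reflectors give rise to derived torsion theories and to simple Hopf formulae for homology. M.~Culot, F.~Renaud and T.~Van der Linden \cite{CRV} have since built a theory of derived functors on the same notion.

These results describe what can be done with a protoadditive functor. They leave open what such functors are. In the additive case there are two answers: a functor preserves split short exact sequences if and only if it preserves finite products, and the theorem of Eilenberg and Watts \cite{Ei,Wa} lists all the cocontinuous ones between module categories. Our purpose is to obtain non-abelian counterparts of both.

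A first indication comes from the examples in \cite{EG}. The connected components of an internal groupoid, and the Hausdorff quotient of a topological group, can be constructed without using the multiplication. Now a semidirect product $K\rtimes B$ is, as a space, just $K\times B$. Hence every product-preserving functor on pointed spaces induces a protoadditive functor on groups. We shall prove that, in a cartesian closed category of spaces, \emph{there are no others}. A functor which is only defined on homomorphisms, and preserves split short exact sequences, acts on all pointed maps.

No category of spaces needs to be given in advance. Let $\Ac$ be a semi-abelian category in which the kernel functors $\Pt_B(\Ac)\to\Ac$ preserve binary coproducts. This condition, which we call $(K)$, holds in every locally algebraically cartesian closed category \cite{Gr1}. It thus holds for groups, sheaves of groups, simplicial groups, crossed modules, Lie algebras over a commutative ring and cocommutative Hopf algebras over a field, as well as in abelian categories. Write $DX$ for the kernel of the codiagonal $X+X\to X$. We show that $D$ is a comonad, and that every object becomes a group in its Kleisli category $\Sp(\Ac)$. Our main result (Theorem \ref{main}) is then an isomorphism of categories
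\[
\left\{\begin{array}{c}\text{protoadditive functors}\\ \Ac\to\Gp(\Ec)\end{array}\right\}
\;\cong\;
\left\{\begin{array}{c}\text{finite-product-preserving}\\ \text{functors } \Sp(\Ac)\to\Ec\end{array}\right\}
\]
for every category $\Ec$ with finite products. When $\Ac$ is abelian, $\Sp(\Ac)=\Ac$ and this is the classical characterisation of additive functors. When $\Ac$ is the category $\Gp$ of groups, $\Sp(\Ac)$ is equivalent to the category of pointed sets.

As an illustration, here are three complete lists of \emph{finitary} (filtered-colimit-preserving) protoadditive functors which follow from the theorem:
\[
\begin{array}{lll}
\text{groups}\to\text{groups}, & G\mapsto C_*(X,G), & X\text{ a pointed Stone space};\\[2pt]
\Lie_{\kk}\to\text{Lie rings}, & \g\mapsto \g\otimes_{\kk}R, & R\text{ a commutative $\kk$-algebra};\\[2pt]
\text{simplicial groups}\to\Vect_{\Q}, & G\mapsto\bigoplus_{n\geq1}\pi_n(G)\otimes V_n, & V_n\in\Vect_{\Q}.
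\end{array}
\]
Here $\kk$ is a field of characteristic zero and $C_*(X,G)$ is the group of pointed locally constant functions. Right exactness is not assumed in any of these statements, and no homotopy axiom is assumed in the third. Both come for free, even for functors which are not finitary: every protoadditive functor from $\Gp$ or $\Lie_{\kk}$ to a homological category is exact, and every protoadditive functor from simplicial groups to an additive category is homotopy invariant.

Several of our ingredients are due to others. The object $DX$ is the difference object of D.~Bourn and Z.~Janelidze \cite{BJ}; morphisms out of its iterates are used in \cite{CRV} to define chain homotopies. The Kleisli category of a different comonad, that of projective covers, serves in \cite{MRV} as a substitute for set-theoretic maps. For $C^*$-algebras, $DX$ is the algebra $qX$ of J.~Cuntz \cite{Cu}, and our way of letting a functor act on a single morphism $DX\to Y$ is modelled on his treatment of quasi-homomorphisms. Theorems \ref{universal} and \ref{homotopy} are analogues of N.~Higson's theorems on stable split exact functors \cite{Hi1,Hi2}. For representable endofunctors of $\Gp$, the classification is essentially D.~Kan's theorem \cite{Ka} that cogroups are free. Other rigidity results for functors on groups, concerning size and subfunctors of the identity, are in \cite{FIKZ}. To our knowledge, the classification of arbitrary protoadditive functors is new even for groups.

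Condition $(K)$ is a real restriction, and we do not classify the protoadditive functors on rings or on compact groups. The results of Section \ref{sec:exact} do apply to those categories.

\vspace{4mm}
\noindent{\bf Structure of the article.}
Section \ref{sec:prelim} fixes the notation for differences and introduces condition $(K)$.

Section \ref{sec:exact} does not use this condition. We show that a protoadditive functor preserves every short exact sequence which splits over the difference object (Theorem \ref{exact}), and characterise protoadditive reflectors in terms of differences (Proposition \ref{reflectors}).

In Section \ref{sec:comonad} we construct the comonad (Theorem \ref{comonad}) and the group structures in its Kleisli category (Proposition \ref{groups}). The classification is proved in Section \ref{sec:main}, where it is also applied to homology (Corollary \ref{homology}).

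Section \ref{sec:internal} deals with internal groups in a cartesian closed category. We identify the Kleisli category (Proposition \ref{pointedmaps}), describe the left exact functors on sheaves of groups (Theorem \ref{topos}), and determine the protoadditive endofunctors of $\Gp$ (Theorem \ref{endo}).

In the last section we construct the universal protoadditive functor to an additive category (Theorem \ref{universal}), and examine it for groups, internal groupoids, Lie algebras, and simplicial and topological groups.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

Throughout the article, $\Ac$ is a pointed protomodular category with finite limits and finite colimits, for instance a semi-abelian category. We refer to \cite{BB} for the basic theory.

\subsection*{Protoadditive functors}
A \emph{split short exact sequence} $S=(k,p,s)$ consists of morphisms
\[
k\colon K\to E,\qquad p\colon E\to B,\qquad s\colon B\to E
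\]
such that $ps=1_B$ and $k$ is a kernel of $p$. Morphisms of such sequences are required to commute with the sections. Protomodularity means that $k$ and $s$ are always jointly extremal epic. A \emph{homological} category is a regular pointed protomodular category. There, regular epimorphisms are cokernels of their kernels, and a morphism with zero kernel is a monomorphism. A functor is \emph{protoadditive} when it preserves split short exact sequences.

We shall allow as a codomain the category $\Gp(\Ec)$ of internal groups in any category $\Ec$ with finite products. A kernel of a homomorphism is then understood to be an equaliser in $\Ec$ of that homomorphism and the trivial one. This is the usual notion when $\Ec$ has finite limits. We calculate with generalised elements, and write $e$ for neutral elements.

Let $k,p,s$ be homomorphisms in $\Ec$ with $ps=1$ and $pk$ trivial. Then $k$ is a kernel of $p$ if and only if
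\begin{equation}\label{product}
K\times B\to E,\qquad (a,b)\mapsto k(a)s(b)
\end{equation}
is an isomorphism in $\Ec$. Consequently, a functor $\Ec\to\Ec'$ preserving finite products preserves split short exact sequences of groups. By considering the sequences $0\to0\to0$ and $X\to X\times Y\to Y$, one also sees that a protoadditive functor $\Ac\to\Gp(\Ec)$ preserves finite products.

\subsection*{Differences}
We write $\iota_1,\iota_2$ for coproduct injections and $\pi_i$ for product projections. Morphisms out of a coproduct are written $[f,g]$, and morphisms into a product $\langle f,g\rangle$. Let $\kappa_X\colon DX\to X+X$ be the kernel of $[1,1]$. This defines a functor $D$ with $D0=0$, and a natural split short exact sequence
\[
S_X=(\kappa_X,[1,1],\iota_2).
\]
The \emph{difference} \cite{BJ} of $f,g\colon X\to Y$ is
\[
f/g=[f,g]\kappa_X\colon DX\to Y.
\]
Composition binds more strongly than $/$. We put $\varepsilon_X=1_X/0\colon DX\to X$. This is natural in $X$, and the definitions give
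\begin{gather*}
h(f/g)=hf/hg,\qquad (f/g)D(h)=fh/gh,\\
f/f=0,\qquad f/0=f\varepsilon_X,\qquad \iota_1/\iota_2=\kappa_X.
\end{gather*}

\begin{lemma}\label{basic}
Each $\varepsilon_X$ is an extremal epimorphism. For each split short exact sequence $S=(k,p,s)$ there is a unique $r_S\colon DE\to K$ with $kr_S=1_E/sp$. Moreover,
\[
r_SD(k)=\varepsilon_K\qquad\text{and}\qquad r_{S_X}D(\iota_1)=1_{DX}.
\]
\end{lemma}
\begin{proof}
Suppose that $\varepsilon_X$ factors through a monomorphism $m$. Both $\kappa_X$ and $\iota_2$ factor through the pullback of $m$ along $[1,0]$, which is therefore invertible. Thus the split epimorphism $[1,0]$ factors through $m$, and $m$ is invertible.

The morphism $r_S$ exists because $p(1/sp)=p/p=0$. Finally, $kr_SD(k)=k/0=k\varepsilon_K$ and $\kappa_Xr_{S_X}D(\iota_1)=\iota_1/\iota_2=\kappa_X$.
\end{proof}

\subsection*{Coproducts of points}
Let $\Pt_B(\Ac)$ be the category of split epimorphisms onto $B$ with a chosen section. Its binary coproducts are the pushouts along the sections. We consider the condition
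\begin{enumerate}
\item[$(K)$] for every $B$, the kernel functor $\Pt_B(\Ac)\to\Ac$ preserves binary coproducts.
\end{enumerate}
It holds when $\Ac$ is \emph{locally algebraically cartesian closed} \cite{Gr1}, since the kernel functors then have right adjoints.

\begin{examples}\label{exK}
\begin{enumerate}
\item If $\Ac$ is additive, its kernel functors are equivalences.
\item The category $\Lie_R$ of Lie algebras over a commutative ring $R$ is locally algebraically cartesian closed \cite{Gr2}.
\item\label{wreath} Let $\Ec$ be finitely complete and cartesian closed, and suppose that $\Gp(\Ec)$ has finite colimits. For a group $G$ in $\Ec$, the kernel functor on $\Pt_G(\Gp(\Ec))$ has the right adjoint $H\mapsto H^G\rtimes G$. The action is $(x\cdot\varphi)(y)=\varphi(yx)$, and the counit is evaluation at $e$ (\cite[Proposition 5.3]{Gr1}; see also \cite{DV}). One may take for $\Ec$ a Grothendieck topos, or the category of small groupoids, of compactly generated spaces, or of cocommutative coalgebras over a field.
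\end{enumerate}
\end{examples}

\section{Exactness properties of protoadditive functors}\label{sec:exact}

In this section $\Ac$ is not required to satisfy $(K)$. Although $\varepsilon_X$ need not split, a protoadditive functor sends it to a regular epimorphism. This is the case $Y=0$ of the following lemma.

\begin{lemma}\label{cover}
Let $F\colon\Ac\to\Bc$ be a protoadditive functor to a homological category. For any $g\colon X\to Y$, the morphism $F(\varepsilon_X)$ restricts to a regular epimorphism $\Ker FD(g)\to\Ker F(g)$.
\end{lemma}
\begin{proof}
Put $N=\Ker F(g)$ and $M=\Ker F(g+g)$. The morphisms $F[1,0]$ and $F[1,1]$ restrict to the two components of a morphism $h\colon M\to N\times N$. The composites of $h$ with the restrictions $N\to M$ of $F(\iota_1)$ and $F(\iota_2)$ are $\langle1,1\rangle$ and $\langle0,1\rangle$. These are a section and a kernel of $\pi_1$, so $h$ is a regular epimorphism by protomodularity.

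Pulling $h$ back along $\langle1,0\rangle$, we find that $F[1,0]$ restricts to a regular epimorphism $M\cap\Ker F[1,1]\to N$. Since $F(\kappa_X)$ is the kernel of $F[1,1]$ and $F(\kappa_Y)$ is a monomorphism, the domain of this morphism is $\Ker FD(g)$.
\end{proof}

\begin{theorem}\label{exact}
Let $f\colon X\to Y$ be a morphism in $\Ac$ with kernel $k\colon K\to X$, and suppose that $ft=\varepsilon_Y$ for some $t\colon DY\to X$. Then, for any protoadditive functor $F$ from $\Ac$ to a homological category, the sequence
\[
0\to F(K)\to F(X)\to F(Y)\to0
\]
is short exact.
\end{theorem}
\begin{proof}
As $F(f)F(t)=F(\varepsilon_Y)$ is a regular epimorphism, so is $F(f)$.

Let $(R,p_1,p_2)$ be the kernel pair of $f$. The morphism $m=\langle k,0\rangle\colon K\to R$ is the kernel of the split epimorphism $p_2$, so $F(m)$ is the kernel of $F(p_2)$. Since $f\varepsilon_X=\varepsilon_YD(f)=ftD(f)$, there is a morphism
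\[
w=\langle\varepsilon_X,tD(f)\rangle\colon DX\to R.
\]
It satisfies $wD(k)=m\varepsilon_K$. Because $F(m)$ is a monomorphism, $F(\varepsilon_K)$ vanishes on $\Ker FD(k)$. By Lemma \ref{cover}, $\Ker F(k)=0$, and $F(k)$ is a monomorphism.

Next, let $n$ be the kernel of $FD(f)$. Then $F(p_2)F(w)n=0$, so $F(w)n$ factors through $F(m)$. Hence $F(\varepsilon_X)n=F(p_1)F(w)n$ factors through $F(k)$. The image of $F(\varepsilon_X)n$ is $\Ker F(f)$, by Lemma \ref{cover} again. As $F(f)F(k)=0$, it follows that $F(k)$ is the kernel of $F(f)$.
\end{proof}

For reflectors, differences give a necessary and sufficient condition. We use two results of Everaert and Gran on homological categories: a (normal epi)-reflector is protoadditive as soon as it sends kernels of split epimorphisms to monomorphisms \cite[Proposition 2.5]{EG}, and the reflector of a torsion theory is protoadditive as soon as every split epimorphism with torsion domain has a torsion kernel \cite[Theorem 2.6]{EG}.

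\begin{proposition}\label{reflectors}
Let $\Ac$ be homological, and let $I\colon\Ac\to\Bc$ be a reflector whose unit $\eta$ consists of normal epimorphisms. The following conditions are equivalent:
\begin{enumerate}
\item $I$ is protoadditive;
\item every morphism $DX\to Y$ with $Y\in\Bc$ factors through $D(\eta_X)$.
\end{enumerate}
If $\Bc$ is the torsion-free part of a torsion theory, they are also equivalent to:
\begin{enumerate}
\item[(3)] every morphism $DT\to Y$ with $T$ torsion and $Y\in\Bc$ is zero.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1)\Rightarrow(2)$ The left adjoint $I$ inverts $\eta_X$ and $\eta_X+\eta_X$. It preserves the sequences $S_X$ and $S_{IX}$, so it also inverts $D(\eta_X)$.

$(2)\Rightarrow(1)$ Given $S=(k,p,s)$, write $\eta_Kr_S=vD(\eta_E)$. Let $m\colon M\to K$ be the kernel of $\eta_Ek=I(k)\eta_K$. Then
\[
\eta_Km\varepsilon_M=\eta_Kr_SD(km)=vD(\eta_Ekm)=0,
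\]
whence $\eta_Km=0$. Since $\Ker I(k)$ is the image of $\eta_Km$, the morphism $I(k)$ is a monomorphism.

$(2)\Rightarrow(3)$ holds because $IT=0$. For $(3)\Rightarrow(1)$, let $S=(k,p,s)$ have a torsion middle object. Then $\eta_K\varepsilon_K=\eta_Kr_SD(k)=0$. Thus $\eta_K=0$, and $K$ is torsion.
\end{proof}

\section{The difference comonad}\label{sec:comonad}

From now on we assume that $\Ac$ satisfies $(K)$. We are going to show that morphisms $DX\to Y$ can then be composed. The condition enters only through the following construction.

Given $S=(k,p,s)$, let $j_1,j_2\colon E\to E+_BE$ be the pushout of $s$ with itself, and $\nabla\colon E+_BE\to E$ the codiagonal. By $(K)$, the morphism $[j_1k,j_2k]\colon K+K\to E+_BE$ is the kernel of $p\nabla$. Since $\nabla[j_1k,j_2k]=k[1,1]$ and $k$ is a monomorphism, the kernel of $\nabla$ is
\[
\lambda_S=j_1k/j_2k\colon DK\to E+_BE.
\]
We thus have a split short exact sequence $S^+=(\lambda_S,\nabla,j_2)$. As $\nabla(j_1/j_2)=0$, there is a unique
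\[
\rho_S\colon DE\to DK\qquad\text{with}\qquad\lambda_S\rho_S=j_1/j_2.
\]

\begin{lemma}\label{rho}
The morphisms $\rho_S$ have the following properties:
\begin{enumerate}
\item if $f,g\colon E\to Z$ satisfy $fs=gs$, then $f/g=(fk/gk)\rho_S$;
\item $\rho_SD(k)=1_{DK}$ and $\varepsilon_K\rho_S=r_S$;
\item if $(\alpha,\beta,\gamma)\colon S\to S'$ is a morphism of split short exact sequences, with $\alpha\colon K\to K'$ and $\beta\colon E\to E'$, then $D(\alpha)\rho_S=\rho_{S'}D(\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ Compose the defining equation with the morphism $E+_BE\to Z$ induced by $f$ and $g$.

$(2)$ We have $\lambda_S\rho_SD(k)=j_1k/j_2k=\lambda_S$. By $(1)$, we also have $kr_S=1/sp=(k/0)\rho_S=k\varepsilon_K\rho_S$.

$(3)$ The morphisms $j'_1\beta$ and $j'_2\beta$ agree on $s$. By $(1)$,
\[
\lambda_{S'}D(\alpha)\rho_S=(j'_1\beta k/j'_2\beta k)\rho_S=j'_1\beta/j'_2\beta=\lambda_{S'}\rho_{S'}D(\beta).\qedhere
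\]
\end{proof}

Now define
\[
\sigma_X=\rho_{S_X}D(\iota_1)\colon DX\to D(X+X)\to DDX.
\]
This is natural in $X$, by Lemma \ref{rho}(3).

\begin{lemma}\label{coalgebra}
For every split short exact sequence $S$, we have $D(\rho_S)\sigma_E=\sigma_K\rho_S$.
\end{lemma}
\begin{proof}
There are morphisms of split short exact sequences
\[
(\rho_S,[j_1,j_2],1_E)\colon S_E\to S^+,\qquad(1_{DK},[j_1k,j_2k],k)\colon S_K\to S^+.
\]
Applying Lemma \ref{rho}(3) to each and composing with $D(\iota_1)$, we obtain
\[
D(\rho_S)\sigma_E=\rho_{S^+}D(j_1),\qquad\sigma_K=\rho_{S^+}D(j_1k).
\]
Let $l_1,l_2$ be the pushout of $j_2$ with itself, so that $\lambda_{S^+}\rho_{S^+}=l_1/l_2$. We have
\[
l_1j_1s=l_1j_2s=l_2j_2s=l_2j_1s.
\]
Lemma \ref{rho}(1) therefore gives
\[
\lambda_{S^+}D(\rho_S)\sigma_E=l_1j_1/l_2j_1=(l_1j_1k/l_2j_1k)\rho_S=\lambda_{S^+}\sigma_K\rho_S,
\]
and $\lambda_{S^+}$ is a monomorphism.
\end{proof}

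\begin{theorem}\label{comonad}
If $\Ac$ satisfies $(K)$, then $(D,\varepsilon,\sigma)$ is a comonad on $\Ac$.
\end{theorem}
\begin{proof}
By Lemmas \ref{rho}(2) and \ref{basic}, $\varepsilon_{DX}\sigma_X=r_{S_X}D(\iota_1)=1$.

Let $T$ be the split short exact sequence $X\to X\to0$ whose kernel is $1_X$. Then $\rho_T=1$ by Lemma \ref{rho}(2). Since $(\varepsilon_X,[1,0],0)$ is a morphism $S_X\to T$, we get $D(\varepsilon_X)\rho_{S_X}=D[1,0]$. Hence $D(\varepsilon_X)\sigma_X=1$.

Finally, by the naturality of $\sigma$ and Lemma \ref{coalgebra},
\begin{align*}
D(\sigma_X)\sigma_X&=D(\rho_{S_X})DD(\iota_1)\sigma_X=D(\rho_{S_X})\sigma_{X+X}D(\iota_1)\\
&=\sigma_{DX}\rho_{S_X}D(\iota_1)=\sigma_{DX}\sigma_X.\qedhere
\end{align*}
\end{proof}

\begin{definition}
The \emph{category of underlying spaces} of $\Ac$ is the Kleisli category $\Sp(\Ac)$ of this comonad. Its objects are those of $\Ac$. Its arrows $u\colon X\sto Y$, called \emph{maps}, are the morphisms $u\colon DX\to Y$ of $\Ac$. They are composed by the rule $v\circ u=vD(u)\sigma_X$.
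\end{definition}

We keep the symbol $\circ$ for the composition of maps. The functor $J\colon\Ac\to\Sp(\Ac)$, which is the identity on objects and sends $f$ to $f\varepsilon=f/0$, is a right adjoint. In particular, $\Sp(\Ac)$ has finite products, computed as in $\Ac$, and $0$ is a zero object in it. The comonad laws give
\[
J(h)\circ u=hu,\qquad u\circ J(h)=uD(h).
\]
Define a map $\dv_Y=\pi_1/\pi_2\colon Y\times Y\sto Y$, and put $x/y=\dv_Y\circ\langle x,y\rangle$ for maps $x,y\colon Z\sto Y$. This extends the earlier notation, since $J(f)/J(g)=f/g$.

\begin{proposition}\label{groups}
Each object $Y$ has a unique group structure in $\Sp(\Ac)$ such that $x/y=xy^{-1}$. These structures make $J$ into a protoadditive functor $\Ac\to\Gp(\Sp(\Ac))$. Moreover, $J$ is faithful and reflects isomorphisms.
\end{proposition}
\begin{proof}
Groups can be presented by a constant $0$ and a division satisfying
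\[
x/x=0,\qquad x/0=x,\qquad(x/z)/(y/z)=x/y,
\]
the product being $xy=x/(0/y)$. The first two identities follow from $1_Y/1_Y=0$ and $1_Y/0=J(1_Y)$ by composing with $x$.

For the third, observe that for any $S$ and any map $v\colon K\sto Z$, Lemmas \ref{rho}(2) and \ref{coalgebra} give
\[
v\circ r_S=vD(\varepsilon_K)D(\rho_S)\sigma_E=vD(\varepsilon_K)\sigma_K\rho_S=v\rho_S.
\]
Take for $S$ the sequence with $p=\pi_3\colon Y^3\to Y$, with $s$ the diagonal, and with $k=\langle\pi_1,\pi_2,0\rangle\colon Y^2\to Y^3$. Then $r_S=\langle\pi_1/\pi_3,\pi_2/\pi_3\rangle$. As $\pi_1s=\pi_2s$, Lemma \ref{rho}(1) yields
\[
\pi_1/\pi_2=\dv_Y\rho_S=\dv_Y\circ r_S=(\pi_1/\pi_3)/(\pi_2/\pi_3)
\]
as maps $Y^3\sto Y$, which is the required identity.

Each $J(h)$ is a homomorphism, because $J(h)\circ\dv=h\pi_1/h\pi_2=\dv\circ J(h\times h)$. The resulting functor is protoadditive since $J$ preserves limits. By Lemma \ref{basic}, $J$ is faithful. If $J(f)$ has an inverse $v$, then $f$ is a monomorphism and $fv=\varepsilon$, so $f$ is invertible by the same lemma.
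\end{proof}

\section{The classification of protoadditive functors}\label{sec:main}

We now show that $J$ is universal among the protoadditive functors from $\Ac$ to categories of internal groups.

\begin{theorem}\label{main}
Let $\Ac$ satisfy $(K)$, and let $\Ec$ be a category with finite products. Composition with $J$ is an isomorphism between
\begin{enumerate}
\item the category of finite-product-preserving functors $\Phi\colon\Sp(\Ac)\to\Ec$, and
\item the category of protoadditive functors $F\colon\Ac\to\Gp(\Ec)$,
\end{enumerate}
the arrows being the natural transformations in both cases. Here $F(X)$ is the object $\Phi(X)$ with division $\Phi(\dv_X)$.
\end{theorem}
\begin{proof}
A functor $\Phi$ as in $(1)$ preserves groups and their split short exact sequences. By Proposition \ref{groups} it therefore induces a protoadditive functor.

Conversely, let $F$ be protoadditive. Since $F(\kappa_X)$ is the kernel of $F[1,1]$, there is a unique morphism $d_X\colon F(X)\to F(DX)$ in $\Ec$ such that
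\begin{equation}\label{defd}
F(\kappa_X)(d_X(x))=F(\iota_1)(x)\cdot F(\iota_2)(x)^{-1}.
\end{equation}
It is natural in $X\in\Ac$, though not a homomorphism in general. Put $\Phi(X)=F(X)$ and, for a map $u\colon X\sto Y$,
\[
\Phi(u)=F(u)d_X.
\]
For morphisms $f,g\colon X\to Y$, equation \eqref{defd} gives
\begin{equation}\label{phidiff}
\Phi(f/g)(x)=F(f)(x)\cdot F(g)(x)^{-1}.
\end{equation}
In particular $\Phi(J(f))=F(f)$, and $\Phi(\dv_Y)$ is the division of $F(Y)$.

The main point is that $\Phi$ preserves composition. We first claim that, for every $S=(k,p,s)$,
\begin{equation}\label{key}
F(\rho_S)d_E=d_K\Phi(r_S).
\end{equation}
Let $z$ be an element of $F(E)$, and put $a=\Phi(r_S)(z)$ and $b=F(p)(z)$. From $kr_S=1/sp$ and \eqref{phidiff} we get $z=F(k)(a)\cdot F(s)(b)$. Since $j_1s=j_2s$, it follows that
\begin{align*}
F(\lambda_S)F(\rho_S)d_E(z)&=F(j_1)(z)\cdot F(j_2)(z)^{-1}\\
&=F(j_1k)(a)\cdot F(j_1s)(b)\cdot F(j_2s)(b)^{-1}\cdot F(j_2k)(a)^{-1}\\
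&=F(j_1k)(a)\cdot F(j_2k)(a)^{-1}=F(\lambda_S)d_K(a).
\end{align*}
As $F$ preserves $S^+$, the morphism $F(\lambda_S)$ is a monomorphism in $\Ec$. This proves \eqref{key}.

Apply \eqref{key} to $S_X$. Using the naturality of $d$ and Lemma \ref{basic}, we find
\begin{align*}
F(\sigma_X)d_X&=F(\rho_{S_X})d_{X+X}F(\iota_1)=d_{DX}F(r_{S_X})d_{X+X}F(\iota_1)\\
&=d_{DX}F(r_{S_X}D(\iota_1))d_X=d_{DX}d_X.
\end{align*}
Hence, for maps $u\colon X\sto Y$ and $v\colon Y\sto Z$,
\[
\Phi(v\circ u)=F(v)FD(u)d_{DX}d_X=F(v)d_YF(u)d_X=\Phi(v)\Phi(u).
\]
Thus $\Phi$ is a functor. It preserves finite products because $F$ and $J$ do, and it induces $F$.

For the uniqueness, let $\Phi'$ be any functor as in $(1)$ which induces $F$. Write $\delta_X\colon X\sto DX$ for the map given by $1_{DX}$. Then $J(\kappa_X)\circ\delta_X=J(\iota_1)/J(\iota_2)$. So $\Phi'(\delta_X)$ satisfies \eqref{defd} and equals $d_X$. Since every map can be written $u=J(u)\circ\delta_X$, we conclude that $\Phi'=\Phi$.

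Finally, a natural transformation between protoadditive functors commutes with the morphisms $d_X$, by \eqref{defd}, and is therefore natural with respect to all maps. Conversely, a natural transformation between functors as in $(1)$ commutes with the divisions, so its components are homomorphisms.
\end{proof}

We call $\Phi$ the \emph{extension} of $F$. If the codomain also satisfies $(K)$, it need not be given as a category of groups.

\begin{corollary}\label{between}
For a functor $F\colon\Ac\to\Bc$ between semi-abelian categories satisfying $(K)$, the following conditions are equivalent:
\begin{enumerate}
\item $F$ is protoadditive;
\item there is a finite-product-preserving functor $\Phi\colon\Sp(\Ac)\to\Sp(\Bc)$ such that $\Phi J=JF$.
\end{enumerate}
When they hold, exactly one such $\Phi$ preserves the divisions.
\end{corollary}
\begin{proof}
If $F$ is protoadditive, apply Theorem \ref{main} to $JF\colon\Ac\to\Gp(\Sp(\Bc))$. If $(2)$ holds and $(k,p,s)$ is a split short exact sequence, then $JF(k)$ is the kernel of $JF(p)$ by the same theorem. Since $J$ preserves kernels and reflects isomorphisms and zero morphisms, $F(k)$ is the kernel of $F(p)$.
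\end{proof}

\begin{remark}
When $\Ac$ is additive, $\varepsilon$ is invertible and $J$ is an isomorphism of categories. For abelian categories the corollary thus reduces to the fact that a functor preserves split short exact sequences if and only if it preserves finite products.
\end{remark}

Let $\Bc$ be a subvariety of a semi-abelian variety $\Ac$. The homology objects $H_n(X,\Bc)$, described by the Hopf formulae of \cite{EGV,EG}, are the values of the Barr--Beck derived functors of the reflector. Suppose that, in $\Ac$, every split epimorphism with projective domain has a projective kernel. It is shown in \cite{CRV} that this holds for Lie algebras over a commutative ring and for crossed modules.

\begin{corollary}\label{homology}
In this situation, if $\Ac$ satisfies $(K)$ and the reflector $I\colon\Ac\to\Bc$ is protoadditive, then each $H_n(-,\Bc)$ extends to an endofunctor of $\Sp(\Ac)$. In particular, the underlying space of $H_n(X,\Bc)$ depends only on that of $X$.
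\end{corollary}
\begin{proof}
Under the assumption on projectives, a protoadditive functor to a semi-abelian category has protoadditive Barr--Beck derived functors, provided that it preserves binary coproducts and morphisms with normal image (see \cite[Section 2]{CRV}). The left adjoint $I$ preserves coproducts. If $f\colon X\to Y$ has normal image, so has $I(f)$, since its image is the direct image of that of $f$ along the regular epimorphism $Y\to IY$. Now apply Corollary \ref{between} to the composite of $H_n(-,\Bc)$ with the inclusion $\Bc\to\Ac$.
\end{proof}

\section{Protoadditive functors on internal groups}\label{sec:internal}

In this section $\Ec$ is a category as in Example \ref{exK}(\ref{wreath}), and $\Ec_*$ is its category of pointed objects. We begin by justifying the name given to $\Sp(\Ac)$. For $\Ec=\Set$, the next proposition amounts to the classical fact that $DG$ is freely generated by the elements $\iota_1(x)\iota_2(x)^{-1}$ with $x\neq e$.

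\begin{proposition}\label{pointedmaps}
The extension of the identity functor of $\Gp(\Ec)$ identifies $\Sp(\Gp(\Ec))$ with the category whose objects are the groups in $\Ec$ and whose arrows are all the morphisms between them in $\Ec_*$.
\end{proposition}
\begin{proof}
The extension sends $u\colon DG\to H$ to the pointed morphism $f$ with $f(x)=u(\iota_1(x)\iota_2(x)^{-1})$. We must show that this assignment is bijective.

By the adjunction in Example \ref{exK}(\ref{wreath}), the homomorphisms $u$ correspond to the morphisms of points from $(G+G,[1,1],\iota_2)$ to $H^G\rtimes G$. By restriction along $\iota_1$, these correspond to the homomorphic sections $x\mapsto(c(x),x)$ of $H^G\rtimes G\to G$. Such a section is a morphism $c\colon G\to H^G$ in $\Ec$ satisfying
\[
c(xx')(y)=c(x)(y)\cdot c(x')(yx),
\]
and the associated pointed morphism is $f(x)=c(x)(e)$. Taking $y=e$ shows that $c$ is determined by $f$, through the formula $c(x)(y)=f(y)^{-1}f(yx)$. Conversely, for any pointed $f$, this formula defines a solution of the equation with $c(x)(e)=f(x)$.
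\end{proof}

In particular, when $\Gp(\Ec)$ is homological, Proposition \ref{reflectors} says that a torsion theory has a protoadditive reflector precisely when every pointed morphism of $\Ec$ from a torsion group to a torsion-free group is constant. Connected and discrete groupoids form a typical such pair.

\begin{example}\label{liespaces}
Let $\kk$ be a field of characteristic zero. The enveloping algebra functor $U$ identifies $\Lie_{\kk}$ with the full subcategory of connected objects among the cocommutative Hopf algebras, and $\g$ with the space of primitive elements of $U\g$ \cite{MM}. It preserves finite limits and colimits, and hence the comonad $D$. So the maps $\g\sto\h$ are the pointed coalgebra morphisms $U\g\to U\h$. By the Poincar\'e--Birkhoff--Witt theorem, the coalgebra $U\h$ is naturally isomorphic to the cofree connected cocommutative coalgebra on the vector space $\h$.
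\end{example}

\begin{corollary}\label{automatic}
Let $\kk$ be a field of characteristic zero. Every protoadditive functor from $\Gp$ or $\Lie_{\kk}$ to a homological category preserves all short exact sequences.
\end{corollary}
\begin{proof}
A surjective homomorphism of groups has a pointed section. A surjective homomorphism of Lie algebras has a linear section, which induces a section of coalgebras. In either case the surjection $f\colon X\to Y$ has a section in $\Sp(\Ac)$, that is, a morphism $t\colon DY\to X$ with $ft=\varepsilon_Y$. Theorem \ref{exact} applies.
\end{proof}

Suppose now that $\Ec$ is a Grothendieck topos. We can then extend a protoadditive functor further, to all pointed objects. Let $LX$ be the free group on $X\in\Ec_*$, with unit $\delta_X\colon X\to LX$. The two pointed morphisms
\begin{equation}\label{pair}
\delta_{LX},\ L(\delta_X)\colon LX\rightrightarrows LLX
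\end{equation}
have the counit $LLX\to LX$ as a common retraction. Let $\Fc$ be finitely complete and $F\colon\Gp(\Ec)\to\Gp(\Fc)$ protoadditive, with extension $\Phi$. Define $\widehat\Phi(X)$ to be the equaliser of the image of \eqref{pair} under $\Phi$. This gives a functor $\widehat\Phi\colon\Ec_*\to\Fc$.

\begin{lemma}\label{hat}
For a group $G$, the morphism $\Phi(\delta_G)$ induces an isomorphism $\Phi(G)\cong\widehat\Phi(G)$, natural with respect to pointed morphisms.
\end{lemma}
\begin{proof}
Let $\mu\colon LG\to G$ be the counit. The equations $\mu\delta_G=1$, $L(\mu)L(\delta_G)=1$ and $L(\mu)\delta_{LG}=\delta_G\mu$ make $\delta_G$ a split equaliser of \eqref{pair} in $\Sp(\Gp(\Ec))$. It is therefore preserved by $\Phi$.
\end{proof}

\begin{theorem}\label{topos}
Let $\Ec$ be a Grothendieck topos and $\Fc$ a finitely complete category. Passing to internal groups gives an equivalence between
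\begin{enumerate}
\item the category of finite-limit-preserving functors $\Ec_*\to\Fc$, and
\item the category of finite-limit-preserving functors $\Gp(\Ec)\to\Gp(\Fc)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We need two facts: $\delta_X$ is the equaliser of \eqref{pair}, and $L$ preserves equalisers of pairs with a common retraction (coreflexive pairs). For sets, both are seen by comparing reduced words; for the second, note that the two functions are injective and so send reduced words to reduced words. The facts follow pointwise for presheaves, and then for sheaves, because sheafification preserves finite limits and commutes with $L$.

Let $F$ be as in $(2)$. Then $FL$ and $FLL$ preserve coreflexive equalisers, hence so does $\widehat\Phi$. By Lemma \ref{hat}, $\widehat\Phi$ preserves finite products of groups. As $X\times Y$ is the equaliser of the coreflexive pair $LX\times LY\rightrightarrows LLX\times LLY$, it preserves all finite products. Thus $\widehat\Phi$ preserves finite limits, and it induces $F$ by Lemma \ref{hat}.

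Conversely, let $\Psi$ be as in $(1)$, and let $F$ be the induced functor. By the uniqueness in Theorem \ref{main}, the restriction of $\Psi$ to groups and pointed morphisms is $\Phi$. Since $\Psi$ preserves the equaliser of \eqref{pair}, we have $\Psi\cong\widehat\Phi$. These constructions and isomorphisms are natural in $F$ and $\Psi$.
\end{proof}

For $\Ec=\Fc=\Set$, left exactness is automatic, and the functors can be listed. The arguments about set functors in the next proof are of the kind developed by V.~Trnkov\'a \cite{Tr} and A.~Blass \cite{Bl}. For a pointed set $T$, we write $\Set_*(T,G)$ for the group of pointed functions under pointwise multiplication. A functor is \emph{accessible} if it preserves $\alpha$-filtered colimits for some infinite regular cardinal $\alpha$.

\begin{theorem}\label{endo}
For a functor $F\colon\Gp\to\Gp$, the following conditions are equivalent:
\begin{enumerate}
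\item $F$ is protoadditive;
\item $F$ preserves finite limits and surjections;
\item $F$ is induced by a finite-limit-preserving functor $\Set_*\to\Set$.
\end{enumerate}
The accessible protoadditive functors are exactly the filtered colimits of power functors $\Set_*(T,-)$, and their category is dual to that of pro-objects in $\Set_*$. The finitary ones are exactly the functors $C_*(X,-)$, for $X$ a pointed Stone space, and their category is equivalent to that of not necessarily unital Boolean rings.
\end{theorem}
\begin{proof}
$(3)\Rightarrow(2)$ holds because surjections split in $\Set_*$, and $(2)\Rightarrow(1)$ is clear.

$(1)\Rightarrow(3)$ Every pointed set admits a group structure, so $\Sp(\Gp)$ is equivalent to $\Set_*$. Thus $F$ is induced by a finite-product-preserving $\Phi\colon\Set_*\to\Set$. Let $m\colon Z\to X$ be the equaliser of $f,g\colon X\to Y$ in $\Set_*$, and choose a retraction $r$ of $m$. Define $h\colon Y\times Y\times X\to X$ by
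\[
h(y,y',x)=x\ \text{ if } y=y',\qquad h(y,y',x)=mr(x)\ \text{ otherwise.}
\]
The identities $h(y,y,x)=x$ and $h(f(x),g(x),x)=mr(x)$ hold, and are preserved by $\Phi$. So if $\Phi(f)(\xi)=\Phi(g)(\xi)$, then $\xi=\Phi(m)\Phi(r)(\xi)$. As $\Phi(m)$ is injective, $\Phi$ preserves the equaliser.

Suppose further that $F$ preserves $\alpha$-filtered colimits. For a pointed set $X$, the group $LX$ is the $\alpha$-filtered union of the subgroups $LT$, where $T\subseteq X$ is a pointed subset with $|T|<\alpha$. Since $T=X\cap LT$ and $\Phi$ preserves pullbacks, every element of $\Phi(X)$ comes from some such $\Phi(T)$.

Consider the category of pairs $(T,\xi)$ with $T$ a pointed set, $|T|<\alpha$ and $\xi\in\Phi(T)$. It is essentially small, and it is cofiltered because $\Phi$ preserves finite limits. We have just seen that
\[
\operatorname*{colim}_{(T,\xi)}\Set_*(T,X)\to\Phi(X),\qquad f\mapsto\Phi(f)(\xi)
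\]
is surjective. It is injective as well: if $\Phi(f)(\xi)=\Phi(f')(\xi')$, then $\xi$ and $\xi'$ come from a common element of $\Phi(T\times_XT')$. So $\Phi$ is pro-representable, and $F$ is a filtered colimit of power functors. Conversely, every such colimit is accessible and preserves finite limits. The statement about morphisms is part of Theorem \ref{main}.

When $\alpha=\aleph_0$, we obtain the pro-objects in finite pointed sets, that is, the pointed Stone spaces. These are dual to Boolean rings.
\end{proof}

\begin{remark}
The only full replete reflective subcategories of $\Gp$ with a protoadditive reflector are $\Gp$ and that of the trivial groups. Indeed, the unit is natural with respect to pointed maps by Theorem \ref{main}, so the subcategory is closed under retracts in $\Set_*$. It is also closed under products, and every group is such a retract of a power of any given non-trivial group.
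\end{remark}

\section{Protoadditive functors with an additive codomain}

Every object of an additive category $\Cc$ has a unique internal group structure, so that $\Gp(\Cc)=\Cc$. By Theorem \ref{main}, the protoadditive functors $\Ac\to\Cc$ are thus the finite-product-preserving functors $\Sp(\Ac)\to\Cc$. We now determine which maps all of these functors send to zero.

\begin{definition}
A map $b\colon X\times X\sto Y$ is \emph{bipointed} if $b\circ\langle1,0\rangle=0=b\circ\langle0,1\rangle$. A map $u\colon X\sto Y$ is \emph{decomposable} if $u=b\circ\langle1,1\rangle$ for some bipointed $b$.
\end{definition}

\begin{theorem}\label{universal}
Let $\Ac$ satisfy $(K)$. The decomposable maps form a normal subgroup of each group $\Sp(\Ac)(X,Y)$, and the quotients are the hom-groups of an additive category $\Lin(\Ac)$. The functor $\Ac\to\Lin(\Ac)$ is protoadditive. Every protoadditive functor from $\Ac$ to an additive category factors through it by a unique additive functor.
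\end{theorem}
\begin{proof}
The bipointed maps form a subgroup, hence so do the decomposable ones. The latter subgroup contains all commutators, since $(x,x')\mapsto[u(x),v(x')]$ is bipointed for any maps $u$ and $v$. It is therefore normal, with abelian quotient.

If $b$ is bipointed, so are $v\circ b$ and $b\circ(u\times u)$. Hence decomposable maps are stable under composition on either side. We have $(vv')\circ u=(v\circ u)(v'\circ u)$. Moreover, $v\circ(uu')$ is congruent to $(v\circ u)(v\circ u')$, because
\[
(y,y')\mapsto v(yy')\,v(y')^{-1}v(y)^{-1}
\]
is bipointed. Composition thus descends to a biadditive operation on the quotients. The identity of $X\times Y$ is the product of the maps $\langle\pi_1,0\rangle$ and $\langle0,\pi_2\rangle$, so $X\times Y$ becomes a biproduct. Hence $\Lin(\Ac)$ is additive, and $\Sp(\Ac)\to\Lin(\Ac)$ preserves finite products.

Let $\Phi\colon\Sp(\Ac)\to\Cc$ preserve finite products, with $\Cc$ additive. Then $\Phi(uv)=\Phi(u)+\Phi(v)$. If $b$ is bipointed, $\Phi(b)$ vanishes on both summands of $\Phi(X)\oplus\Phi(X)$, so it is zero. Thus $\Phi$ factors uniquely through an additive functor on $\Lin(\Ac)$, and we conclude by Theorem \ref{main}.
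\end{proof}

We end by examining $\Lin(\Ac)$ in several cases, using the description of maps given in Proposition \ref{pointedmaps}.

\vspace{3mm}
\noindent{\bf Groups.}
For a group $G$, put
\begin{equation}\label{test}
b(x,y)=x\ \text{ if } y\neq e,\qquad b(x,e)=e.
\end{equation}
This map is bipointed and $b(x,x)=x$. Every identity is thus decomposable, and $\Lin(\Gp)$ is trivial. Consequently, \emph{every protoadditive functor from $\Gp$ to an additive category is zero}. Passing to underlying abelian groups, we see that the same holds for functors from $\Gp$ to rings or to Lie algebras.

\vspace{3mm}
\noindent{\bf Internal groupoids.}
The internal groupoids in $\Gp$, or crossed modules, are the groups in the category of small groupoids. The maps between them are the pointed functors. Write $\pi_1(G)$ for the abelian group of automorphisms of the neutral object of $G$.

\begin{proposition}\label{groupoids}
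The functor $\pi_1$ induces an equivalence $\Lin(\mathsf{Gpd}(\Gp))\simeq\Ab$. Hence the protoadditive functors from $\mathsf{Gpd}(\Gp)$ to an additive category are, up to isomorphism, the composites of $\pi_1$ with additive functors.
\end{proposition}
\begin{proof}
The functor $\pi_1$ is defined on all maps and preserves finite products. So it induces an additive functor to $\Ab$, which is clearly essentially surjective.

Let $G^\circ$ be the component of the neutral object, and let $c\colon G\sto G$ be the identity on $G^\circ$ and constant at $e$ elsewhere. Then $c$ is congruent to the identity: put $b(x,y)=xc(x)^{-1}$ for $y$ outside $G^\circ$, and $b(x,y)=e$ otherwise.

The connected groupoid $G^\circ$ retracts onto its vertex group $\pi_1(G)$. Composing with $c$, we see that every homomorphism $\pi_1(G)\to\pi_1(H)$ is induced by a map. Finally, if $u\colon G\sto H$ is zero on $\pi_1$, then $u\circ c$ factors through the indiscrete groupoid on the group of objects of $G^\circ$. The identity of that groupoid is decomposable, by formula \eqref{test} on objects. Hence $u$ is decomposable.
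\end{proof}

\vspace{3mm}
\noindent{\bf Lie algebras.}
Here the decomposable maps are those whose linear part vanishes.

\begin{theorem}\label{lie}
Let $\kk$ be a field of characteristic zero.
\begin{enumerate}
\item The forgetful functor induces an equivalence $\Lin(\Lie_{\kk})\simeq\Vect_{\kk}$.
\item The assignment $R\mapsto(-)\otimes_{\kk}R$ is an equivalence from the category of commutative associative, not necessarily unital, $\kk$-algebras to the category of finitary protoadditive functors $\Lie_{\kk}\to\Lie_{\Z}$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)$ By Example \ref{liespaces}, a map $u\colon\g\sto\h$ is a pointed coalgebra morphism $U\g\to U\h$. The extension of the forgetful functor sends it to its restriction to the primitive elements. This functor is essentially surjective, and it is full because $U\h$ is cofree.

Suppose that $u$ vanishes on $\g$. Let $C$ be the augmentation ideal of $U\g$, and $\bar u\colon C\to\h$ the linear map corresponding to $u$ by cofreeness. Since $\g$ is the kernel of the reduced comultiplication $\bar\Delta\colon C\to C\otimes C$, we can write $\bar u=\beta\bar\Delta$ for some linear $\beta\colon C\otimes C\to\h$. Extend $\beta$ by zero on $\kk\otimes U\g+U\g\otimes\kk$. The corresponding coalgebra morphism $b\colon U\g\otimes U\g\to U\h$ is bipointed and satisfies $b\Delta=u$. So $u$ is decomposable.

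$(2)$ The functors $(-)\otimes_{\kk}R$ are finitary and protoadditive. Conversely, let $F$ be such a functor. By $(1)$, the underlying abelian group of $F(\g)$ is an additive functor of the vector space $\g$. This functor is finitary, as one sees on abelian Lie algebras. It is therefore of the form $\g\otimes_{\kk}R$ for a vector space $R$.

Let $\mathfrak f$ be the free Lie algebra on $x$ and $y$, and let $a,b\in R$. By naturality, the endomorphism of $\mathfrak f$ which doubles $x$ and fixes $y$ doubles the element $[x\otimes a,y\otimes b]$ of $\mathfrak f\otimes R$. This element is thus homogeneous of degree one in $x$, and likewise in $y$. Hence
\[
[x\otimes a,y\otimes b]=[x,y]\otimes ab
\]
for a unique element $ab\in R$. By naturality the formula holds for any two elements of any Lie algebra; in particular, the product is $\kk$-bilinear. Antisymmetry gives $ab=ba$. In the free Lie algebra on $x,y,z$, the Jacobi identity gives
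\[
[[x,y],z]\otimes(ab)c+[[y,z],x]\otimes(bc)a+[[z,x],y]\otimes(ca)b=0.
\]
Up to a scalar, the only linear relation between the three brackets is that their sum vanishes. So $(ab)c=(bc)a$, and $R$ is associative.

By $(1)$ and Theorem \ref{main}, the natural transformations between the underlying functors to $\Ab$ are given by the linear maps $R\to R'$. Such a transformation preserves brackets exactly when the linear map is multiplicative.
\end{proof}

\vspace{3mm}
\noindent{\bf Simplicial and topological groups.}
Higson's homotopy invariance theorem for $C^*$-algebras \cite{Hi2} requires the functor to be stable as well as split exact. For groups, split exactness suffices.

\begin{theorem}\label{homotopy}
Let $u,v\colon X\sto Y$ be maps which are homotopic relative to the base point, where either
\begin{enumerate}
\item $X$ and $Y$ are simplicial groups, or
\item $X$ and $Y$ are groups in the category of compactly generated spaces, and $X$ is metrisable.
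\end{enumerate}
Then $u/v$ is decomposable. In particular, every protoadditive functor from simplicial groups to an additive category inverts weak equivalences.
\end{theorem}
\begin{proof}
Let $H$ be a pointed homotopy from the trivial map to $u/v$.

In case $(1)$, $H$ lifts $u/v$ to the simplicial set $PY$ of paths in $Y$ starting at $e$. This is a contractible Kan complex, and the reduced diagonal $X\to X\wedge X$ is a monomorphism. The lift therefore extends to $X\wedge X$. The composite $X\times X\to X\wedge X\to PY\to Y$ is bipointed, and restricts to $u/v$ on the diagonal.

In case $(2)$, let $|x|$ be the distance from $x$ to $e$. Put $b(e,y)=e$ and
\[
b(x,y)=H\bigl(x,\min(1,|y|/|x|)\bigr)\qquad(x\neq e).
\]
Since $[0,1]$ is compact, $H(x,t)$ tends to $e$ uniformly in $t$ as $x$ tends to $e$. So $b$ is continuous. It is bipointed, and $b(x,x)=u(x)v(x)^{-1}$.

Simplicial groups are Kan complexes, so a weak equivalence between them is a pointed homotopy equivalence. The last statement now follows from Theorem \ref{universal}.
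\end{proof}

For instance, in case $(2)$ every protoadditive functor with additive codomain vanishes on $\mathbb R$. The Lie algebra functor on Lie groups thus has no protoadditive extension to all groups in compactly generated spaces.

\begin{theorem}\label{rational}
For a functor $F$ from simplicial groups to rational vector spaces, the following conditions are equivalent:
\begin{enumerate}
\item $F$ is protoadditive and finitary;
\item there are rational vector spaces $V_n$ and a natural isomorphism
\[
F(G)\cong\bigoplus_{n\geq1}\pi_n(G)\otimes V_n.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$ Homotopy groups preserve filtered colimits and finite products of pointed simplicial sets.

$(1)\Rightarrow(2)$ Let $\Phi$ be the extension of $F$. The map $c$ from the proof of Proposition \ref{groupoids} can be defined here too, and shows that the inclusion of the neutral component of $G$ is inverted by $F$. We may thus restrict ourselves to connected groups.

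Let $K(\Q,n)$ be the simplicial vector space whose normalised complex is $\Q$ in degree $n$. Put
\[
V_n=F(K(\Q,n)),\qquad M(G)=\bigoplus_{n\geq1}\pi_n(G)\otimes K(\Q,n).
\]
On simplicial vector spaces $F$ is additive and finitary, so that $F(M(G))\cong\bigoplus_n\pi_n(G)\otimes V_n$ naturally in $G$. It remains to find a natural isomorphism $F(G)\cong F(M(G))$.

We use two classical facts. First, if $Y$ is a simplicial rational vector space, the pointed homotopy classes of maps $X\to Y$ correspond, naturally in $X$, to the families of linear maps $\widetilde H_n(X;\Q)\to\pi_n(Y)$. Secondly, for a connected simplicial group $G$, the Hurewicz map identifies $\pi_n(G)\otimes\Q$ with the kernel of the map $\widetilde H_n(G;\Q)\to\widetilde H_n(G\wedge G;\Q)$ induced by the reduced diagonal \cite[Appendix]{MM}.

It follows that there is a map $h_G\colon G\sto M(G)$ inducing the canonical homomorphisms $\pi_n(G)\to\pi_n(G)\otimes\Q$. It also follows that a map $G\sto Y$ which is zero on homotopy groups factors up to homotopy through $G\to G\wedge G$. By Theorem \ref{homotopy}, $\Phi$ sends such a map to zero. Applying this to the difference of $M(f)\circ h_G$ and $h_{G'}\circ f$, for a homomorphism $f\colon G\to G'$, we see that $\Phi(h_G)$ is natural in $G$.

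To show that $\Phi(h_G)$ is invertible, we use the functor $\widehat\Phi$ of Lemma \ref{hat}. It preserves filtered colimits, since $F$ and $L$ do and since these colimits commute with equalisers of vector spaces. The free group $LX$ is Milnor's model for $\Omega\Sigma X$, so $L$ preserves weak equivalences \cite[Section V.6]{GJ}. By Theorem \ref{homotopy}, $\widehat\Phi$ therefore inverts weak equivalences.

Let $T$ be the colimit, in pointed simplicial sets, of the sequence of power maps
\[
G\xrightarrow{\ x\mapsto x^2\ }G\xrightarrow{\ x\mapsto x^3\ }G\xrightarrow{\ x\mapsto x^4\ }\cdots,
\]
and let $i\colon G\to T$ be the map from the first term. The functor $\Phi$ sends the $m$th power map to multiplication by $m$, which is invertible. So $\widehat\Phi(i)$ is invertible.

The $m$th power map also induces multiplication by $m$ on homotopy groups. Hence $i$ identifies $\pi_n(T)$ with $\pi_n(G)\otimes\Q$. As $G$ is a simple space, each power map is moreover an isomorphism on rational homology, and thus so is $i$. By the first fact above, $h_G$ is homotopic to $h'i$ for some $h'\colon T\to M(G)$. This $h'$ is an isomorphism on homotopy groups, so $\widehat\Phi(h')$ is invertible. By Theorem \ref{homotopy} and Lemma \ref{hat}, $\Phi(h_G)$ is identified with $\widehat\Phi(h')\widehat\Phi(i)$, and is therefore invertible.
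\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} A. Blass, \emph{Exact functors and measurable cardinals}, Pacific J. Math. 63 (1976), 335--346.

\bibitem{BB} F. Borceux and D. Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Kluwer, 2004.

\bibitem{BJ} D. Bourn and Z. Janelidze, \emph{Subtractive categories and extended subtractions}, Appl. Categ. Structures 17 (2009), 317--343.

\bibitem{CRV} M. Culot, F. Renaud and T. Van der Linden, \emph{Non-additive derived functors via chain resolutions}, arXiv:2406.13398.

\bibitem{Cu} J. Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory 1 (1987), 31--51.

\bibitem{DV} L. De Baecke and T. Van der Linden, \emph{When the half-smash product is closed}, arXiv:2612.46780.

\bibitem{FIKZ} E. Dror Farjoun, S. O. Ivanov, A. Krasilnikov and A. Zaikovskii, \emph{A note on the non-existence of functors}, arXiv:2306.04432.

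\bibitem{Ei} S. Eilenberg, \emph{Abstract description of some basic functors}, J. Indian Math. Soc. 24 (1960), 231--234.

\bibitem{EG1} T. Everaert and M. Gran, \emph{Homology of $n$-fold groupoids}, Theory Appl. Categ. 23 (2010), 22--41.

\bibitem{EG} T. Everaert and M. Gran, \emph{Protoadditive functors, derived torsion theories and homology}, J. Pure Appl. Algebra 219 (2015), 3629--3676. Numbering as in arXiv:1111.5448.

\bibitem{EGV} T. Everaert, M. Gran and T. Van der Linden, \emph{Higher Hopf formulae for homology via Galois theory}, Adv. Math. 217 (2008), 2231--2267.

\bibitem{GJ} P. G. Goerss and J. F. Jardine, \emph{Simplicial homotopy theory}, Birkh\"auser, 1999.

\bibitem{Gr1} J. R. A. Gray, \emph{Algebraic exponentiation in general categories}, Appl. Categ. Structures 20 (2012), 543--567.

\bibitem{Gr2} J. R. A. Gray, \emph{Algebraic exponentiation for categories of Lie algebras}, J. Pure Appl. Algebra 216 (2012), 1964--1967.

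\bibitem{Hi1} N. Higson, \emph{A characterization of $KK$-theory}, Pacific J. Math. 126 (1987), 253--276.

\bibitem{Hi2} N. Higson, \emph{Algebraic $K$-theory of stable $C^*$-algebras}, Adv. Math. 67 (1988), 1--140.

\bibitem{JMT} G. Janelidze, L. M\'arki and W. Tholen, \emph{Semi-abelian categories}, J. Pure Appl. Algebra 168 (2002), 367--386.

\bibitem{Ka} D. M. Kan, \emph{On monoids and their dual}, Bol. Soc. Mat. Mexicana (2) 3 (1958), 52--61.

\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{MRV} A. Montoli, D. Rodelo and T. Van der Linden, \emph{Intrinsic Schreier special objects}, arXiv:2102.05877.

\bibitem{Tr} V. Trnkov\'a, \emph{On descriptive classification of set-functors. I}, Comment. Math. Univ. Carolinae 12 (1971), 143--174.

\bibitem{Wa} C. E. Watts, \emph{Intrinsic characterizations of some additive functors}, Proc. Amer. Math. Soc. 11 (1960), 5--8.

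\end{thebibliography}

\end{document}
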